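\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\od}{\mathrm{od}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}

\title{A classification of stable plethysms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
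We classify the directions in which plethysm coefficients stabilise when boxes are added to finitely many rows and columns of the indexing partitions. We treat growth of the outer partition, growth of the inner partition, and growth of both at independent rates. For the inner partition, stability is decided by two Littlewood--Richardson coefficients. When both partitions grow, the growth of the constituent is partly forced, and a multiplicity-one condition gives a limit which is uniform in the two parameters. This answers a question of Law and Okitani.
\end{abstract}

\maketitle

\section{Introduction}

The plethysm $s_\lambda\circ s_\mu$ is the character of a composite of two Schur functors, and its multiplicities $a^\nu_{\lambda,\mu}=\langle s_\lambda\circ s_\mu,s_\nu\rangle$ are the \emph{plethysm coefficients}. We call $\lambda$ the outer and $\mu$ the inner partition. Stanley's Problem 9 \cite{Sta} asks for a combinatorial rule for such coefficients. In the absence of one, much of what is known in general concerns \emph{stability}: many natural sequences of plethysm coefficients are eventually constant \cite{CT,Bri,Col,dBPW}.

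When $\mu$ is fixed and only rows grow, this phenomenon is well understood. Sam and Snowden \cite{SS}, in their proof of Stembridge's conjecture \cite{Ste}, showed that $a^{\nu+j\gamma}_{\lambda+j\alpha,\mu}$ stabilises if $a^{d\gamma}_{d\alpha,\mu}=1$ for all $d$. Paradan \cite{Par} proved this and its converse for branching rules of compact groups. Law and Okitani \cite{LO} then found stable sequences with $\mu=(m)$ in which rows and columns grow together, and asked which other sequences stabilise. The most general results so far are two sufficient conditions of Paget and Wildon \cite{PW}, one for each of $\lambda$ and $\mu$. Families in which both $\lambda$ and $\mu$ grow were studied by Manivel \cite{Man} and by Bowman, Paget and Wildon \cite{BP,BPW}; there, only first rows grow.

Our aim is to give conditions which are necessary as well as sufficient, for arbitrary growth of rows and columns. We write $\lambda'$ for the conjugate of $\lambda$, $\lambda+\kappa$ for the partwise sum, and $\lambda\sqcup\kappa=(\lambda'+\kappa')'$.

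\begin{definition}
A \emph{growth type} is a pair of partitions $\alpha=(\alpha^+|\alpha^-)$, of size $|\alpha|=|\alpha^+|+|\alpha^-|$. Sums and multiples of growth types are taken componentwise. For a partition $\lambda$, let
\[ \lambda\oplus\alpha:=(\lambda+\alpha^+)\sqcup(\alpha^-)'. \]
\end{definition}

Suppose that $\lambda$ contains a rectangle with $p\ge l(\alpha^+)$ rows and $q\ge l(\alpha^-)$ columns. Then $\lambda\oplus\alpha$ is obtained by adding $\alpha_i^+$ boxes to row $i$ and $\alpha^-_i$ boxes to column $i$, for each $i$. \emph{We assume that the starting partitions of our sequences contain such a rectangle}, with $p$ and $q$ the greatest lengths among the growth types applied to them. This loses nothing: for any $\lambda$ and all large $j$, the partition $\lambda\oplus j\alpha$ contains the rectangle for $\alpha$, and $(\lambda\oplus j\alpha)\oplus\alpha=\lambda\oplus(j+1)\alpha$.

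If $\alpha$ and $\beta$ are both non-zero, then $a^{\nu\oplus j\gamma}_{\lambda\oplus j\alpha,\mu\oplus j\beta}=0$ for large $j$, by degree. So there are only two kinds of linear sequence to consider. For the first we need the following test function.

\begin{definition}\label{def:b}
In two sets of variables $x$ and $y$, let $E_\mu$ and $O_\mu$ be the sums of $s_{\mu/\kappa}(x)s_{\kappa'}(y)$ over all $\kappa$ of even and of odd size, respectively. For growth types $\alpha$ and $\gamma$, let $b(d)=b_{\mu,\alpha,\gamma}(d)$ be the coefficient of $s_{d\gamma^+}(x)s_{d\gamma^-}(y)$ in
\[ (s_{d\alpha^+}\circ E_\mu)\cdot(s_{d\alpha^-}\circ O_\mu). \]
\end{definition}

\begin{theorem}\label{thm:outer}
Fix a partition $\mu$ and growth types $\alpha\neq0$ and $\gamma$. Consider the sequences $\big(a^{\nu\oplus j\gamma}_{\lambda\oplus j\alpha,\mu}\big)_j$, as $\lambda$ and $\nu$ vary.
\begin{enumerate}[label=\textup{(\roman*)}]
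\item If $b(d)=0$ for all $d\ge1$, then they are all eventually zero.
\item If $b(d)\le1$ for all $d$, and $r\ge1$ is least with $b(r)=1$, then they are all eventually periodic, with period dividing $r$.
\item If $b(d)\ge2$ for some $d$, then one of them is unbounded.
\end{enumerate}
In particular, if $b(1)\ne0$, then they all stabilise if and only if $b(d)=1$ for all $d$.
\end{theorem}

When the inner partition grows, the criterion is a finite computation, and it applies to each sequence individually. Fix $n\ge1$ and growth types $\beta\ne0$ and $\gamma$, and let
\[ c^\pm:=\langle (s_{\beta^\pm})^n,s_{\gamma^\pm}\rangle. \]
If $c^+=c^-=1$, then $S_n$ acts on the two multiplicity spaces by linear characters $\varepsilon^\pm$, and we set $\varepsilon:=\varepsilon^+\varepsilon^-\sgn^{|\beta^-|}$. We write $\lambda\otimes1=\lambda$ and $\lambda\otimes\sgn=\lambda'$.

\begin{theorem}\label{thm:inner}
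Let $\lambda\vdash n$, and let $\mu$ and $\nu$ be partitions.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $c^+c^-=0$, then $a^{\nu\oplus j\gamma}_{\lambda,\mu\oplus j\beta}=0$ for all large $j$.
\item If $c^+c^-=1$, then $\big(a^{\nu\oplus j\gamma}_{\lambda\otimes\varepsilon^j,\mu\oplus j\beta}\big)_j$ is weakly increasing and eventually constant.
\item If $c^+c^-\ge2$ and $a^\nu_{\lambda,\mu}\neq0$, then $a^{\nu\oplus j\gamma}_{\lambda,\mu\oplus j\beta}$ is unbounded as $j$ runs over the even integers.
\end{enumerate}
\end{theorem}

Our main result lets both partitions grow. Fix growth types $\alpha,\beta\ne0$, and put $\lambda_j:=\lambda\oplus j\alpha$ and $\mu_k:=\mu\oplus k\beta$. The rows and columns of the constituent must now be allowed a term in $jk$. So for growth types $\gamma,\eta,\zeta$ we set
\[ a(j,k):=a^{\nu\oplus(j\gamma+k\eta+jk\zeta)}_{\lambda_j\otimes\sgn^{k|\beta^-|},\ \mu_k}. \]
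For even $k$, let $b_k$ be the test function of the triple $(\mu_k,\alpha,\gamma+k|\alpha|\beta)$.

\begin{theorem}\label{thm:main}
With this notation, the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $a(j,k)$ is bounded and non-zero for all large $j$ and $k$, then
\begin{equation}\label{eq:forced}
\eta=|\lambda|\beta\quad\text{and}\quad\zeta=|\alpha|\beta.
\end{equation}
\item Assume \eqref{eq:forced} and that $b_k(d)\le1$ for all even $k$ and all $d$. Suppose that $b_k(r)=1$ for some $k$ and some $r\ge1$, and take $r$ least. Then there exists $J$ such that, for all $j,k\ge J$, the coefficient $a(j,k)$ depends only on $j$ modulo $r$. If $r=1$, it is constant for $j,k\ge J$.
\item If $b_k(d)\ge2$ for some $k$ and $d$, then for all large even $k$ there is an unbounded family satisfying \eqref{eq:forced}, with $\mu_k$ and $\gamma+k|\alpha|\beta$ in place of $\mu$ and $\gamma$.
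\end{enumerate}
\end{theorem}

The substance of (ii) is that $J$ does not depend on either parameter. The algebra governing the family is not finitely generated, so this does not follow from the one-parameter theorems. As one consequence, the sequences of \cite{LO} stabilise uniformly in $m$ (Example~\ref{ex:LO}).

If $\alpha^-=\gamma^-=\emptyset$, then $b(d)=a^{d\gamma^+}_{d\alpha^+,\mu}$, and Theorem~\ref{thm:outer} reduces to the results of \cite{SS,Par}. The outer theorem of \cite{PW} concerns certain $\gamma$ for $\alpha=((1^R)|\emptyset)$ or $(\emptyset|(1^R))$, and their inner theorem is the case $\gamma=n\beta$ of Theorem~\ref{thm:inner}. Paget and Wildon also give explicit thresholds and allow skew shapes, which we do not. For Kronecker coefficients, simultaneous growth of a row and a column was studied in \cite{BRR}. We take from \cite{SS} the use of finitely generated modules of highest weight vectors, and from \cite{Par} the idea of computing a limit on a slice.

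Section~\ref{sec:prelims} collects the background. Theorems~\ref{thm:outer} and~\ref{thm:inner} are proved in Section~\ref{sec:one}, and Theorem~\ref{thm:main} in Section~\ref{sec:two}. Section~\ref{sec:qs} contains examples and the questions that remain.

\section{Preliminaries}\label{sec:prelims}

We work over $\C$, and refer to \cite{Mac} for symmetric functions and to \cite{PV} for invariant theory. The involution $\omega$ gives
\begin{equation}\label{eq:omega}
a^\nu_{\lambda,\mu}=a^{\nu'}_{\lambda\otimes\sgn^{|\mu|},\,\mu'}.
\end{equation}
Littlewood--Richardson coefficients satisfy $c^{\nu+\kappa}_{\sigma+\kappa,\tau}\ge c^\nu_{\sigma,\tau}$. Applying this once to rows and once to columns gives, for arbitrary partitions and any growth type $\beta$,
\begin{equation}\label{eq:LR}
c^{\nu\oplus\beta}_{\sigma+\beta^+,(\tau+\beta^-)'}\ge c^\nu_{\sigma,\tau'}.
\end{equation}

\begin{theorem}[{\cite{KT,KTW}}]\label{thm:KTW}
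If $c^\nu_{\sigma,\tau}\in\{0,1\}$, then $c^{d\nu}_{d\sigma,d\tau}=c^\nu_{\sigma,\tau}$ for all $d\ge1$.
\end{theorem}

The same holds for $\langle (s_{d\kappa})^n,s_{d\nu}\rangle$. Indeed, $(s_\kappa)^n$ is the skew Schur function of $n$ disjoint copies of $\kappa$, and this description commutes with stretching.

Let $G$ be a product of general linear groups and $N$ its upper unitriangular subgroup. We write $L(\theta)$ for the simple module of highest weight $\theta$, and $M^N_\theta$ for the space of highest weight vectors of weight $\theta$ in $M$.

\begin{lemma}\label{lem:fg}
Let $W$ and $F$ be finite-dimensional $G$-modules, let $R=\Sym(W)$, and let $\omega$ and $\delta\ne0$ be weights. Set
\[ A=\bigoplus_{d\ge0}R^N_{d\delta}\quad\text{and}\quad M=\bigoplus_{j\ge0}(R\otimes F)^N_{\omega+j\delta}. \]
Then $A$ is a finitely generated graded domain and $M$ is a finitely generated torsion-free $A$-module. Assume also that $A_0=\C$.
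\begin{enumerate}[label=\textup{(\roman*)}]
\item If $A=\C$, then $M_j=0$ for large $j$.
\item If $\dim A_d\le1$ for all $d$, and $r\ge1$ is least with $A_r\ne0$, then $A=\C[f]$ with $f\in A_r$. Moreover $M_{j+r}=fM_j$ for large $j$.
\item If $\dim A_d\ge2$, then $\dim A_{id}\ge i+1$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The algebra $\Sym(W\oplus F)^N$ is finitely generated \cite[Theorem 9.4]{Gro}. Hence $R^N$ is finitely generated, and $(R\otimes F)^N$ is a finite module over it. Adjoin a variable of weight $-\delta$ and take the components of weight $0$ and $\omega$ for the maximal torus. This gives the first assertion, and (i).

For (ii), let $0\neq f\in A_r$ and $0\ne g\in A_d$, where $d=ir+e$ and $0\le e<r$. Then $g^r$ and $f^d$ are proportional. Since $R$ is factorial, $f^i$ divides $g$, and the quotient lies in $A_e$. So $e=0$ and $A=\C[f]$. For (iii), if $f,g\in A_d$ are linearly independent, then so are $f^i,f^{i-1}g,\dots,g^i$.
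\end{proof}

The next lemma is the usual semigroup property for the inner partition. For partitions $\kappa$ and $\rho$, let $K$ be the $S_n$-module $\Hom_{\GL}\big(S^\rho,(S^\kappa)^{\otimes n}\big)$, where $S^\kappa$ denotes the Schur functor.

\begin{lemma}\label{lem:semi}
Let $\lambda\vdash n$, and let $\mu$ and $\nu$ be arbitrary partitions.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $K$ contains the linear character $\varepsilon$, then $a^{\nu+\rho}_{\lambda\otimes\varepsilon,\mu+\kappa}\ge a^\nu_{\lambda,\mu}$.
\item If $a^\nu_{\lambda,\mu}\ne0$, then $a^{\nu+\rho}_{\lambda,\mu+\kappa}\ge\dim K^{S_n}$.
\end{enumerate}
The same inequalities hold with $\nu\sqcup\rho'$ and $\mu\sqcup\kappa'$ on the left, if the outer partition on the left is also twisted by $\sgn^{|\kappa|}$.
\end{lemma}

\begin{proof}
Take vector spaces $V,U_1,\dots,U_n$ of the same large dimension. The highest weight vectors in $\Sym(\bigoplus_iV\otimes U_i)$ form a domain, on which $S_n$ acts by permuting the $U_i$. By the Cauchy formula, its component of weight $(\nu;\mu,\dots,\mu)$ contains the Specht module of $\lambda$ exactly $a^\nu_{\lambda,\mu}$ times, and its component of weight $(\rho;\kappa,\dots,\kappa)$ is $K$. Multiplying by an $\varepsilon$-eigenvector of $K$ gives (i). Multiplying one Specht submodule by the elements of $K^{S_n}$ gives (ii). The last statement follows from \eqref{eq:omega}.
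\end{proof}

To treat rows and columns together we use super vector spaces. Let $V=V^+\oplus V^-=\C^{s|t}$ and $\fg=\mathfrak{gl}(V)=\fg_{-1}\oplus\fg_0\oplus\fg_1$. Here $\fg_0$ is the Lie algebra of $G=\GL(V^+)\times\GL(V^-)$, and $\fg_1=\Hom(V^-,V^+)$. Let $\fn=\operatorname{Lie}N\oplus\fg_1$. We regard a growth type as a weight of $G$ by padding it with zeros. Schur functors are taken in the category of super vector spaces, where the Cauchy formula and the decomposition $S^\lambda\circ S^\mu=\bigoplus (S^\nu)^{\oplus a^\nu_{\lambda,\mu}}$ remain valid.

\begin{theorem}[{\cite{BR,Ser}; see \cite[Chapter 3]{CW}}]\label{thm:BR}
The module $S^\lambda V$ is non-zero if and only if $\lambda_{s+1}\le t$. It is then a simple $\fg$-module, and its $\fn$-invariants form a line of weight
\[ \lambda^\natural=\big(\lambda_1,\dots,\lambda_s\ \big|\ \max(\lambda'_1-s,0),\dots,\max(\lambda'_t-s,0)\big). \]
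As a $G$-module, $S^\lambda V$ contains $S^\sigma V^+\otimes S^\tau V^-$ with multiplicity $c^\lambda_{\sigma,\tau'}$, in parity $|\tau|$.
\end{theorem}

By the Poincar\'e--Birkhoff--Witt theorem,
\begin{equation}\label{eq:kac}
S^\lambda V\text{ is a quotient of the $G$-module }\textstyle\bigwedge\fg_{-1}\otimes L(\lambda^\natural).
\end{equation}
The multiplicity of $L(\theta)$ in $F\otimes L(\theta')$ is at most $\dim F_{\theta-\theta'}$. So if $M$ is a direct sum of modules $S^\lambda V$, then
\begin{equation}\label{eq:sandwich}
\dim M^\fn_\theta\le\dim M^N_\theta\le\sum_e\dim M^\fn_{\theta-e},
\end{equation}
where $e$ runs over the weights of $\bigwedge\fg_{-1}$, with multiplicity. The same holds for a direct sum of two general linear superalgebras.

\begin{lemma}\label{lem:affine}
Let $\lambda$ contain the $p\times q$ rectangle, and let $s\ge\max(p,l(\lambda))$ and $t\ge q$. There is a weight $\omega$ such that $(\lambda\oplus\alpha)^\natural=\omega+\alpha$ whenever $l(\alpha^+)\le p$ and $\alpha^-$ has exactly $q$ parts, each at least $s$.
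\end{lemma}

\begin{proof}
Row $i$ of $\lambda\oplus\alpha$ has length $\lambda_i+\alpha_i^+$ if $i\le p$, and $\max(\lambda_i,q)$ if $p<i\le s$. Column $i$ has length $\lambda'_i+\alpha^-_i\ge s$ if $i\le q$, and length at most $s$ otherwise.
\end{proof}

\section{Proofs of Theorems~\ref{thm:outer} and~\ref{thm:inner}}\label{sec:one}

Let $U$ and $V$ be super vector spaces. Take $\fg=\mathfrak{gl}(U)\oplus\mathfrak{gl}(V)$, with $G$, $N$ and $\fn$ defined accordingly, and let $W=U\otimes S^\mu V=W^\ev\oplus W^\od$. Then
\begin{equation}\label{eq:cauchy}
S:=\Sym(W)=\Sym(W^\ev)\otimes\textstyle\bigwedge W^\od=\displaystyle\bigoplus_{\lambda,\nu}\big(S^\lambda U\otimes S^\nu V\big)^{\oplus a^\nu_{\lambda,\mu}}.
\end{equation}
Suppose that $\dim U^\pm\ge l(\alpha^\pm)$ and $\dim V^\pm\ge l(\gamma^\pm)$, and let $\delta$ be the weight $(\alpha,\gamma)$. The even and odd parts of $S^\mu V$ have characters $E_\mu$ and $O_\mu$, and
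\[ W^\ev=\big(U^+\otimes(S^\mu V)^\ev\big)\oplus\big(U^-\otimes(S^\mu V)^\od\big). \]
The ordinary Cauchy formula therefore gives
\begin{equation}\label{eq:b}
b(d)=\dim\Sym(W^\ev)^N_{d\delta}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:outer}]
Fix $\lambda$ and $\nu$, and choose $U$ and $V$ as in Lemma~\ref{lem:affine}. There is a weight $\omega$ such that, for large $j$,
\[ a_j:=a^{\nu\oplus j\gamma}_{\lambda\oplus j\alpha,\mu}=\dim S^\fn_{\omega+j\delta}. \]
Apply Lemma~\ref{lem:fg} with $R=\Sym(W^\ev)$ and $F=\bigwedge W^\od$. Then $\dim A_d=b(d)$ and $M_j=S^N_{\omega+j\delta}$, and $a_j$ is the dimension of the subspace of $M_j$ killed by $\fg_1$. Part (i) follows.

For (ii), write $A=\C[f]$. In general $\fg_1$ does not kill $f$, so multiplication by $f$ need not preserve the subspaces that we are counting. However, the failure is linear in the exponent of $f$. Let $X_1,\dots,X_h$ be a basis of $\fg_1$. Fix $j$ so large that $M_{j+ir}=f^iM_j$ for all $i$, and define linear maps $\Phi,\Psi\colon M_j\to S^{\oplus h}$ by
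\[ \Phi(v)=\big(f\cdot X_1v,\dots,f\cdot X_hv\big),\qquad\Psi(v)=\big((X_1f)v,\dots,(X_hf)v\big). \]
Each $X_e$ is an odd derivation of $S$ and $f$ is even. Hence, for $i\ge1$,
\[ \big(X_1(f^iv),\dots,X_h(f^iv)\big)=f^{i-1}(\Phi+i\Psi)(v). \]
Since $f$ is not a zero divisor in $S$, we obtain
\begin{equation}\label{eq:pencil}
a_{j+ir}=\dim\ker(\Phi+i\Psi).
\end{equation}
The space $M_j$ is finite-dimensional, and the minors of $\Phi+i\Psi$ are polynomials in $i$. So the rank is constant for large $i$, which proves (ii).

For (iii), take $\dim U^\pm=l(\alpha^\pm)$ and $\dim V^\pm=l(\gamma^\pm)$, so that every coordinate of $\delta$ is positive. By Lemma~\ref{lem:fg}(iii), $\dim S^N_{j\delta}\ge b(j)$ is unbounded. By \eqref{eq:sandwich}, there is a weight $e$ for which $\dim S^\fn_{j\delta-e}$ is unbounded. Choose a large $j_0$ for which this dimension is non-zero. Then $j_0\delta-e=(\lambda^\natural,\nu^\natural)$ for partitions $\lambda$ and $\nu$ containing the required rectangles. For all $j\ge0$ we have $a^{\nu\oplus j\gamma}_{\lambda\oplus j\alpha,\mu}=\dim S^\fn_{(j_0+j)\delta-e}$, which is unbounded.
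\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inner}]
Write $\mu_j=\mu\oplus j\beta$ and $\nu_j=\nu\oplus j\gamma$. Choose $V$ so that Lemma~\ref{lem:affine} applies to both sequences. For every $\lambda\vdash n$, the module $S^\lambda(S^{\mu_j}V)$ is a summand of $(S^{\mu_j}V)^{\otimes n}$. So by \eqref{eq:kac}, $a^{\nu_j}_{\lambda,\mu_j}$ is at most the multiplicity $m_j$ of $L(\nu_j^\natural)$ in $F\otimes L(\mu_j^\natural)^{\otimes n}$, where $F=(\bigwedge\fg_{-1})^{\otimes n}$.

Let $U_1,\dots,U_n$ be copies of $V$. Apply Lemma~\ref{lem:fg} to $F$ and
\[ R=\Sym\Big(\bigoplus_i(V^+\otimes U_i^+)\oplus(V^-\otimes U_i^-)\Big),\qquad\delta=(\gamma;\beta,\dots,\beta). \]
For a suitable $\omega$ we have $\dim M_j=m_j$ for large $j$, while
\[ \dim A_d=\langle(s_{d\beta^+})^n,s_{d\gamma^+}\rangle\cdot\langle(s_{d\beta^-})^n,s_{d\gamma^-}\rangle. \]
By Theorem~\ref{thm:KTW}, $m_j$ is eventually zero if $c^+c^-=0$, and bounded if $c^+c^-=1$. This proves (i). In case (ii), Lemma~\ref{lem:semi}(i), applied first to rows and then to columns, shows that the sequence is weakly increasing. Being bounded, it stabilises.

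For (iii), let $K_d^\pm$ be the $S_n$-module of Lemma~\ref{lem:semi} for $\kappa=d\beta^\pm$ and $\rho=d\gamma^\pm$. Both $\bigoplus_dK^+_d$ and $\bigoplus_dK^-_d$ are finitely generated domains. They are non-zero in degree $1$, so taking norms shows that both have non-zero $S_n$-invariants in every degree divisible by $n!$. One of them has Krull dimension at least $2$, and hence so does its ring of invariants. For this choice of sign, $\dim(K^\pm_d)^{S_n}$ is unbounded as $d$ runs over the multiples of $2\cdot n!$. Now apply Lemma~\ref{lem:semi}(ii) for this sign, and Lemma~\ref{lem:semi}(i) with the trivial character for the other.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:two}

The proof has four steps.
\begin{itemize}
\item[(a)] In a high tensor power, only the top constituent has multiplicity one (Lemma~\ref{lem:rigid}). This forces \eqref{eq:forced}.
\item[(b)] After a twist, the modules $S^{\mu_k}V$ form an increasing chain with an explicit union (Lemma~\ref{lem:tower}).
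\item[(c)] Multiplicities for the even group $G$ are bounded along the whole chain (Proposition~\ref{prop:bound}).
\item[(d)] These multiplicities are monotone in both parameters, so they stabilise jointly. This makes $a(j,k)$ independent of $k$, and Theorem~\ref{thm:outer} finishes the proof.
\end{itemize}

\begin{lemma}\label{lem:rigid}
Fix a partition $\kappa$ and an integer $\ell$. For all large $n$, if $l(\rho)\le\ell$ and $\langle(s_\kappa)^n,s_\rho\rangle=1$, then $\rho=n\kappa$.
\end{lemma}

\begin{proof}
Let $X=S^\kappa\C^\ell$, and let $v$ span the highest weight vectors of weight $\rho$ in $X^{\otimes n}$. Then $v$ is symmetric or alternating, and it is symmetric once $n>\dim X$. The algebra $\Sym(X)^N$ is finitely generated. If $n$ exceeds the degrees of its generators, there are highest weight vectors $v_1\in X^{\otimes n_1}$ and $v_2\in X^{\otimes n_2}$ whose weights sum to $\rho$, with $n_1,n_2\ge1$ and $n_1+n_2=n$. By uniqueness we may take $v=v_1\otimes v_2$.

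In a basis $(e_i)$ of $X$, write $v_1=\sum e_i\otimes g_i$ and $v_2=\sum h_i\otimes e_i$. Exchanging the first and last tensor factors gives $g_i\otimes h_{i'}=g_{i'}\otimes h_i$ for all $i,i'$, so the $g_i$ span a line. Thus $v\in x\otimes X^{\otimes(n-1)}$ for some $x\in X$, and by symmetry $v$ is a multiple of $x^{\otimes n}$. Then $x$ is a highest weight vector, and $\rho=n\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Fix a large $j$ and let $k$ run over the even integers. By Theorem~\ref{thm:inner}(i) and (iii), the growth types $\beta$ and $\eta+j\zeta$ have $c^+=c^-=1$ for $n=|\lambda|+j|\alpha|$. The lengths of $\eta^\pm+j\zeta^\pm$ are bounded. So Lemma~\ref{lem:rigid} gives $\eta+j\zeta=(|\lambda|+j|\alpha|)\beta$ for all large $j$.
\end{proof}

From now on we assume \eqref{eq:forced}, and write $\nu_{j,k}=\nu\oplus(j\gamma+k|\lambda_j|\beta)$. The multiplicity space of $S^{n\kappa}$ in $(S^\kappa)^{\otimes n}$ is the trivial $S_n$-module. So Lemma~\ref{lem:semi}(i) gives
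\begin{equation}\label{eq:mono}
a^{\rho\oplus n\beta}_{\pi\otimes\sgn^{|\beta^-|},\,\mu_{k+1}}\ge a^\rho_{\pi,\mu_k}\qquad\text{for all }\pi\vdash n\text{ and all }\rho.
\end{equation}
In particular $a(j,k)$ is weakly increasing in $k$, and it suffices to prove (ii) for even $k$. We therefore replace $\beta$ by $2\beta$. Then $|\beta^-|$ is even, no conjugation occurs, and $b_k$ is defined for all $k$.

Choose $U$ and $V$ so that Lemma~\ref{lem:affine} applies to $\lambda_j$, $\mu_k$ and $\nu_{j,k}$. Let $G$, $N$ and $\delta=(\alpha,\gamma)$ be as in Section~\ref{sec:one}, and view $\beta$ as a weight of $G$ which is zero on $U$. Let $P\supseteq N$ be the parabolic subgroup stabilising the highest weight line of $L(\beta)$. Let $L_P$ be its standard Levi subgroup, and $\fu$ the nilradical of the Lie algebra of the opposite parabolic $P^-$. Define $P$-modules
\[ W_k:=(U\otimes S^{\mu_k}V)\otimes\C_{-k\beta}. \]

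\begin{lemma}\label{lem:tower}
There are parity-preserving embeddings of $P$-modules $W_0\subseteq W_1\subseteq\cdots$. As an $L_P$-module, their union is isomorphic to $E\otimes\Sym(\fu)$ for a finite-dimensional $L_P$-module $E=E^\ev\oplus E^\od$. Here $\Sym(\fu)$ is purely even.
\end{lemma}

\begin{proof}
Let $\Theta_k$ be the multiset of weights $\theta$ such that $L(\theta+k\beta)$ is a constituent of $S^{\mu_k}V$. The parity of this constituent depends only on $\theta$. By Theorem~\ref{thm:BR} and \eqref{eq:LR}, $\Theta_k\subseteq\Theta_{k+1}$. By \eqref{eq:kac}, $|\Theta_k|$ is bounded, so these multisets are eventually equal to some $\Theta$.

Let $E_\theta$ be the simple $L_P$-module of highest weight $\theta$. By the Borel--Weil theorem, $L(\theta+k\beta)$ is the space of sections on $G/P^-$ of the bundle with fibre $E_\theta\otimes\C_{k\beta}$. The highest weight vector of $L(\beta)$ is a $P$-eigensection of a line bundle, and it is non-zero exactly on the open $P$-orbit. Multiplication by this section gives the embeddings. Their union is the space of sections over the open orbit of the bundle with fibre $E_\theta$, which is $E_\theta\otimes\Sym(\fu)$. Take $E=U\otimes\bigoplus_{\theta\in\Theta}E_\theta$.
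\end{proof}

By \eqref{eq:b}, $b_k(d)=\dim\Sym(W_k^\ev)^N_{d\delta}$, which is therefore weakly increasing in $k$. \emph{Theorem~\ref{thm:main}(iii) now follows from Theorem~\ref{thm:outer}(iii).} For (ii), define
\[ c_k(\theta):=\dim\Sym(W_k)^N_\theta. \]
If $n$ is the sum of the $U$-coordinates of $\theta$, this is the multiplicity of $L(\theta+kn\beta)$ in $\Sym^n(U\otimes S^{\mu_k}V)$.

\begin{proposition}\label{prop:bound}
Under the hypotheses of Theorem~\ref{thm:main}(ii), for every weight $\omega$ the numbers $c_k(\omega+j\delta)$ are bounded independently of $j$ and $k$.
\end{proposition}

\begin{proof}
We may start the chain at a later level $k_0\ge1$, since this replaces $\delta$ by $\delta+k_0|\alpha|\beta$ and changes $\omega$ by a fixed weight. So we may assume that $R:=\Sym(W_0^\ev)$ contains a highest weight vector $f$ of weight $r\delta$, and that the stabiliser $Q$ of the line $\C f$ is contained in $P$. By Lemma~\ref{lem:fg}(ii),
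\begin{equation}\label{eq:Cf}
\bigoplus_{d\ge0}\Sym(W_k^\ev)^N_{d\delta}=\C[f]\qquad\text{for all }k.
\end{equation}
If $\fu=0$, the chain is eventually constant and Lemma~\ref{lem:fg} gives the result. So assume $\fu\ne0$.

\smallskip
\emph{Step 1: a slice.} Let $Q_1$ be the stabiliser of $f$, and let $Y$ be the smooth hypersurface $\{f=1\}$ in $(W_0^\ev)^*$. The open set $\{f\ne0\}$ is $Q\times_{Q_1}Y$. The closure of the highest weight orbit $Gf$ is $Gf\cup\{0\}$, so
\[ Z:=G\times_{Q_1}Y=\{(g,y)\in\overline{Gf}\times(W_0^\ev)^*\mid g(y)=1\} \]
is a smooth irreducible affine $G$-variety. By \eqref{eq:Cf}, $\C[Z]^G=R[f^{-1}]^Q=\C$. Luna's slice theorem \cite{Lun} states that such a variety has the form $G\times_H\Sigma^*$. Here $H$ is the reductive stabiliser of a point in the unique closed orbit, and $\Sigma$ is an $H$-module with $\Sym(\Sigma)^H=\C$. We may take this point to be $(f,y)$. After conjugating by the unipotent radical of $Q$, we may also assume that $H\subseteq L_P$.

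Equivariant quasi-coherent sheaves on $Z$ correspond to rational $Q_1$-equivariant $\C[Y]$-modules. As $Z$ is affine and $G$ is reductive, taking $Q_1$-invariants is exact on such modules. Moreover, for a finite-dimensional $Q_1$-module $F$,
\begin{equation}\label{eq:slice}
(\C[Y]\otimes F)^{Q_1}\cong(\Sym(\Sigma)\otimes F)^H.
\end{equation}
To see this, restrict the vector bundle attached to $\C[Y]\otimes F$ to $\Sigma^*$, and lift its fibre $F$ at $0$ equivariantly to sections. These trivialise the bundle on an $H$-stable open set containing $0$. That set is all of $\Sigma^*$, because $0$ lies in every orbit closure.

\smallskip
\emph{Step 2: the same slice at every level.} Let $D_k=W_k^\ev/W_0^\ev$ and $\Sigma_k=\Sigma\oplus D_k$. The $\C[Y]$-module $\Sym(W_k^\ev)/(f-1)$ has a $Q_1$-stable filtration with associated graded module $\C[Y]\otimes\Sym(D_k)$. By exactness, \eqref{eq:slice} and \eqref{eq:Cf},
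\begin{equation}\label{eq:null}
\dim\Sym(\Sigma_k)^H=\dim\Sym(W_k^\ev)[f^{-1}]^Q=1\qquad\text{for all }k.
\end{equation}
Let $F_j$ be the dual of the simple $Q$-module of highest weight $\omega+j\delta$, or zero if there is no such module. Then $c_k(\omega+j\delta)=\dim(\Sym(W_k)\otimes F_j)^Q$. Reduction modulo $f-1$ is injective on these invariants, since the $Q$-translates of $\{f=1\}$ are dense. The same filtration now gives
\begin{equation}\label{eq:upper}
c_k(\omega+j\delta)\le\dim\Big(\Sym(\Sigma_k)\otimes\textstyle\bigwedge W_k^\od\otimes F_j\Big)^H.
\end{equation}
The restriction of $F_j$ to $H\subseteq Q_1$ depends only on $j$ modulo $r$. It remains to bound the right-hand side uniformly in $k$, for one fixed module $F=F_j$.

\smallskip
\emph{Step 3: one destabilising subgroup for all levels.} Identify $\bigcup_kW_k$ with $\bigoplus_iE\otimes\Sym^i(\fu)$ as an $H$-module. Choose $i_0$ such that $W_0$ lies in degrees at most $i_0$, and put $i_1=i_0+\dim H+1$. Choose $k_1$ such that $W_{k_1}$ contains all degrees up to $i_1$. Then $\Sigma_{k_1}$ contains the direct sum of the modules
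\begin{equation}\label{eq:layers}
E^\ev\otimes\Sym^i(\fu),\qquad i_0<i\le i_1.
\end{equation}
By \eqref{eq:null}, every vector of $\Sigma_{k_1}^*$ is unstable for $H$. The Hilbert--Mumford criterion and irreducibility give a single one-parameter subgroup $\vartheta$ of $H$ whose negative weight space $T\subseteq\Sigma_{k_1}^*$ has $H\cdot T$ dense. Thus $T$ has codimension at most $\dim H$. Equivalently, at most $\dim H$ weights of $\vartheta$ on $\Sigma_{k_1}$ are non-positive, counted with multiplicity. Hence $\vartheta$ has only positive weights on at least one of the $\dim H+1$ modules \eqref{eq:layers}.

Let $e$ and $u$ be the least weights of $\vartheta$ on $E^\ev$ and $\fu$. The least weight on $E^\ev\otimes\Sym^i(\fu)$ is $e+iu$, and we have just shown that it is positive for some $i$ with $i_0<i\le i_1$. On the other hand, $H$ fixes the non-zero vector $y\in(W_0^\ev)^*$, so $e+iu\le0$ for some $i\le i_0$. It follows that $u>0$, and that $e+iu>0$ for all $i\ge i_1$.

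Write $\bigcup_k\Sigma_k=\Sigma_{k_1}\oplus\Pi$ as $H$-modules. Then all weights of $\vartheta$ on $\Pi$ are positive. Since $u>0$, each of $\Pi$ and $\bigcup_kW_k^\od$ has only finitely many weights below any given bound, counted with multiplicity.

\smallskip
\emph{Step 4: the bound.} An invariant counted in \eqref{eq:upper} is an $H$-equivariant polynomial map
\[ \Sigma_{k_1}^*\longrightarrow\Sym(\Pi)\otimes\textstyle\bigwedge\big(\bigcup_kW_k^\od\big)\otimes F. \]
It is determined by its restriction to $T$, and this restriction has $\vartheta$-weight zero in
\[ \Sym(T^*\oplus\Pi)\otimes\textstyle\bigwedge\big(\bigcup_kW_k^\od\big)\otimes F. \]
All symmetric generators here have positive weight, and only finitely many generators of either kind have weight below any given bound. So the zero weight space is finite-dimensional. It does not depend on $k$, and the proof is complete.
\end{proof}

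\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
By Lemma~\ref{lem:affine}, there is a weight $\omega$ such that, for all large $j$ and $k$,
\[ (\lambda_j^\natural,\nu_{j,k}^\natural)=\omega+j\delta+k|\lambda_j|\beta. \]
The numbers $c_k(\omega+j\delta)$ are weakly increasing in $k$, by Lemma~\ref{lem:tower}. For large $k$ they also weakly increase under $j\mapsto j+r$, by multiplication with $f$. They are bounded by Proposition~\ref{prop:bound}. Hence there exists $J$ such that, for $j,k\ge J$, they depend only on $j$ modulo $r$.

Fix $j,k\ge J$, and put $n=|\lambda_j|$ and $\theta=\omega+j\delta$. By \eqref{eq:cauchy},
\[ c_k(\theta)=\sum_{\pi\vdash n}\sum_\rho a^\rho_{\pi,\mu_k}\cdot\big[S^\pi U\otimes S^\rho V:L(\theta+kn\beta)\big]. \]
Compare the term $(\pi,\rho)$ of this sum with the term $(\pi,\rho\oplus n\beta)$ of the sum for $c_{k+1}(\theta)$. This assignment of terms is injective. The first factor weakly increases by \eqref{eq:mono}, and the second weakly increases by \eqref{eq:LR}. Since $c_k(\theta)=c_{k+1}(\theta)$, corresponding terms are equal. For $(\pi,\rho)=(\lambda_j,\nu_{j,k})$ the second factor is $1$ in both sums, so $a(j,k)=a(j,k+1)$.

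Thus $a(j,k)=a(j,J)$ for all $j,k\ge J$. We may assume that $b_J(r)=1$. Theorem~\ref{thm:outer}(ii), applied to $\mu_J$, shows that $a(j,J)$ is eventually periodic in $j$ with period dividing $r$. Increasing $J$ gives the result.
\end{proof}

\section{Examples and open questions}\label{sec:qs}

The condition on $b$ can often be checked by inspection. The following criterion is a version with rows and columns of the additivity condition of Vallejo and Manivel (see \cite{Par}). Take finitely many variables $x_i$ and $y_i$. Assign them real values $\vartheta(x_1)\ge\vartheta(x_2)\ge\cdots$ and $\vartheta(y_1)\ge\vartheta(y_2)\ge\cdots$, and extend $\vartheta$ additively to monomials. List the monomials of $E_\mu$ as $m_1^+,m_2^+,\dotsc$ and those of $O_\mu$ as $m_1^-,m_2^-,\dotsc$, with multiplicity and in weakly decreasing order of $\vartheta$.

\begin{proposition}\label{prop:threshold}
Suppose that the two lists have at least $l(\alpha^+)$ and $l(\alpha^-)$ terms. Suppose also that $\vartheta(m_i^\pm)>\vartheta(m_{i+1}^\pm)$ whenever $\alpha_i^\pm>\alpha^\pm_{i+1}$ and $m^\pm_{i+1}$ exists. Define $\gamma$ by
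\[ x^{\gamma^+}y^{\gamma^-}=\prod_i(m_i^+)^{\alpha^+_i}(m_i^-)^{\alpha_i^-}. \]
Then $\gamma$ is a growth type and $b(d)=1$ for all $d$.
\end{proposition}

\begin{proof}
In $S^{d\alpha^+}\big((S^\mu V)^\ev\big)\otimes S^{d\alpha^-}\big((S^\mu V)^\od\big)$, the hypotheses imply that $\vartheta$ attains its maximum on a single line, of weight $d\gamma$. Raising operators change the weight and do not decrease $\vartheta$, so they kill this line.
\end{proof}

\begin{example}\label{ex:LO}
Let $\mu=(m)$ with $m\ge q$, and use the variables $x_1,y_1,\dots,y_q$ with $\vartheta(x_1)=0$ and $\vartheta(y_i)=1$. The unique maximal monomial is $x_1^{m-q}y_1\cdots y_q$. So $b\equiv1$ for $\gamma=((m-q)|(1^q))$, where $\alpha=((1)|\emptyset)$ if $q$ is even and $\alpha=(\emptyset|(1))$ if $q$ is odd. These are the sequences of \cite{LO}. The argument holds for every $m$, so Theorem~\ref{thm:main} applies with $\beta=((1)|\emptyset)$. The coefficients are therefore constant once both $j$ and $m$ are large, where the first row of the constituent absorbs the growth of $m$.
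\end{example}

\begin{example}
Let $\alpha\ne0$ be any growth type and $\mu=(m)$. Put $\vartheta(x_1)=0$, and give the other variables distinct values slightly below $-1$. The lists begin $x_1^m,x_1^{m-1}x_2,\dotsc$ and $x_1^{m-1}y_1,x_1^{m-1}y_2,\dotsc$. So for all $\lambda$ and $\nu$, the coefficient
\[ a^{(\nu\oplus j\alpha)+((m-1)|\lambda\oplus j\alpha|)}_{\lambda\oplus j\alpha,\,(m)} \]
is constant once both $j$ and $m$ are large. The case $\alpha=((1)|\emptyset)$ is the two-parameter stability of \cite{Man,BP,BPW} for a one-row inner partition.
\end{example}

\begin{example}
Let $n=2$ and $\beta=((2,1)|\emptyset)$. Since
\[ s_{21}^2=s_{42}+s_{411}+s_{33}+2s_{321}+s_{3111}+s_{222}+s_{2211}, \]
Theorem~\ref{thm:inner} shows that exactly six growth types $\gamma$ give non-zero stable sequences. Only $\gamma^+=(4,2)$ is of the form $n\beta$.
\end{example}

\begin{example}
Wildon asked whether every maximal tableau family gives rise to a stable sequence \cite[Section 4]{LO}. For the natural direction, namely $\alpha=((1^R)|\emptyset)$ with $\gamma^+$ the weight of a family of size $R$, Theorem~\ref{thm:outer} gives the exact condition, and it can fail. Take $\mu=(2,1)$ and $R=4$. A family whose weight dominates $(6,4,2)$ has entries at most $3$, at least six $1$s and at most two $3$s. So its tableaux have weights $(2,1,0)$, $(2,0,1)$, $(1,2,0)$ and $(1,1,1)$, and the last can be chosen in two ways. Both families are maximal, of weight $(6,4,2)$. Hence $b(1)=2$, and this direction has unbounded sequences.
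\end{example}

When $r>1$, our theorems bound the period but do not determine it. The period can equal $r$, as $a^{(j,j)}_{(j),(2)}$ shows.

\begin{question}
Suppose that $b(d)\le1$ for all $d$ and that $r>1$. What is the least common period of the sequences in Theorem~\ref{thm:outer}(ii)?
\end{question}

We have also not treated the degenerate case of Theorem~\ref{thm:main} in which every $b_k$ vanishes on positive integers. There $a(j,k)=0$ for $j$ large in terms of $k$, and we do not know whether the threshold is uniform. Finally, \eqref{eq:pencil} describes the limits in Theorem~\ref{thm:outer} as generic nullities of pencils of matrices, which falls short of a combinatorial answer to \cite[Question 4.1]{LO}.

\begin{question}
Is every stable limit in Theorems~\ref{thm:outer}--\ref{thm:main} given by a positive formula in smaller plethysm and Littlewood--Richardson coefficients, as in \cite{BP,BPW}?
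\end{question}

\end{document}
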